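\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\widehat{\mathbb{C}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gC}{\mathscr{C}}
\newcommand{\gT}{\mathscr{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Chol}{\gC^1_{\mathrm{hol}}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\RE}{Re}

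\begin{document}

\title{A short proof that there is only one KAM curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the KAM curves of the standard family of twist maps as a function
of their frequency. Carminati, Marmi and Sauzin proved that this function has a
$\gC^1$-holomorphic extension to complex frequencies, and is thus monogenic in
Borel's sense. We give a short and self-contained proof of their theorem: the
curve is written as a series of rational functions of the frequency, and a
single induction bounds the $n$th term by means of those of order at most $n/2$.
The admissible size of the perturbation improves from $cM^{-8}$ to $cM^{-2}$,
where $M$ is the Diophantine constant. The same argument yields derivatives of
all orders and applies to Bruno frequencies.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

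This article is concerned with the way in which KAM curves depend on their
frequency. In 1954, Kolmogorov \cite{Kol} suggested that the solutions of small
divisor problems might be monogenic functions of the parameters, in the sense of
Borel \cite{Bo}. For circle maps, this idea was pursued by Arnold \cite{Ar},
Herman \cite{He} and Risler \cite{Ri}. For the standard family of
area-preserving twist maps, it was confirmed by Carminati, Marmi and Sauzin
\cite{CMS}: the parametrization of the invariant curve extends to a
$\gC^1$-holomorphic function on a compact set of complex frequencies. Since
such functions are quasianalytic \cite{MS2}, all the KAM curves are values of
one function, which is determined by its restriction to any set of positive
length.

The proof in \cite{CMS} runs the modified Newton method of Levi and Moser
\cite{LM} in spaces of $\gC^1$-holomorphic functions. It needs an algebra norm
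on these spaces, a composition lemma, auxiliary spaces on which complex
translations act, estimates for the cohomological equation in all these norms,
and a rapidly convergent iteration. Helfter \cite{Hel} has recently developed
this method to obtain $\gC^\infty$-holomorphy in the frequency, together with
holomorphy in the potential. Fierobe, Kaloshin and Trujillo \cite{FKT} have
proved $\gC^\infty$-holomorphy for billiard-like maps.

We shall see that the theorem of \cite{CMS} can be reached with finite sums of
Fourier coefficients and the Schwarz lemma. We multiply the $k$th harmonic of
the perturbation by $t^{|k|}$ and expand the solution in powers of the auxiliary
variable~$t$, which is set equal to~$1$ at the end. This has two effects.

First, the coefficient $u_n$ of $t^n$ is a trigonometric polynomial of degree at
most~$n$, and it depends rationally on $q=\ee^{2\pi\I\om}$, with poles only at
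roots of unity of order at most~$n$. It is therefore holomorphic in a
neighbourhood of the admissible frequencies whose width is a negative power
of~$n$. A bound for $u_n$ which decays faster than any power of~$n$ then gives
the regularity in the frequency for free; in particular, $q$ can be kept fixed
throughout the nonlinear analysis.

Second, modulo $t^{n+1}$, the terms of order greater than $n/2$ satisfy an
exactly \emph{linear} equation. Solving it costs two small divisors, and its
right-hand side is a piece of the perturbation itself. There is no quadratic
remainder to estimate and no sequence of approximate solutions to follow.

Each ingredient has a history. The Wronskian factorization of the linear
equation and the mean value identity of Lemma~\ref{lemformal} belong to the
Lagrangian approach to KAM theory \cite{SZ}, \cite{LM}, and both are used in
\cite{CMS}; our inductive step is the Levi--Moser step, read modulo $t^{n+1}$.
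Doubling the order of a formal series under majorant norms is Bruno's method for
linearization problems \cite{Br} (see Bernard's exposition \cite{Be}), and
Bustamante and de la Llave \cite{BL} doubled the order of Lindstedt series to
get Gevrey estimates. Giving a higher order to higher harmonics is an idea of
Poincar\'e, used in KAM theory by Giorgilli and Locatelli \cite{GL}. Deducing
Whitney regularity from bounds on shrinking complex neighbourhoods is also
classical \cite{Ar}, \cite{Po}. Our contribution is the way these ideas are
combined, which reduces the theorem to the induction of Section~\ref{secind}.
Unlike the direct proofs of convergence of Lindstedt series \cite{El},
\cite{CF}, \cite{BG}, it involves no trees and no counting of small divisors.

\subsubsection*{Plan of the article}

Section~\ref{secstat} contains the definitions and the statement of the main
result, Theorem~\ref{thmmain}. In Section~\ref{secformal} we construct the
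formal solution and bound the small divisors. In Section~\ref{secsum} we state
the estimate of the coefficients and deduce Theorem~\ref{thmmain} from it; the
estimate is proved in Section~\ref{secind}. Section~\ref{secbruno}, which is not
needed for the main result, deals with Bruno frequencies and higher derivatives
(Theorem~\ref{thmbruno}).


\section{Statement of the results}\label{secstat}

\subsection{The equation of the invariant graphs}\label{secgraphs}

Let $\TT=\RR/\ZZ$ and let $f$ be a real analytic function on~$\TT$ with zero
mean value. The standard family consists of the maps
\[
T_\eps(x,y)=\big(x+y+\eps f(x),\,y+\eps f(x)\big),\qquad (x,y)\in\TT\times\RR.
\]
Given an irrational $\om$, suppose that $u\colon\TT\to\RR$ satisfies
\begin{equation}\label{eqmain}
u(\theta+\om)-2u(\theta)+u(\theta-\om)=\eps f\big(\theta+u(\theta)\big)
\end{equation}
and that $\id+u$ is a homeomorphism of~$\RR$. Then the curve
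\begin{equation}\label{eqcurve}
\gamma(\theta)=\big(\theta+u(\theta),\ \om+u(\theta)-u(\theta-\om)\big)
\end{equation}
is the graph of a continuous function, and substitution gives
$T_\eps(\gamma(\theta))=\gamma(\theta+\om)$. We say that $u$ \emph{parametrizes
an invariant graph of frequency}~$\om$ for~$T_\eps$.

\subsection{$\gC^1$-holomorphic dependence on the frequency}

We follow the notation of \cite{CMS}. For $\tau>0$ and $M>2\zeta(1+\tau)$, where
$\zeta$ is Riemann's function (so that $M>2$), let
\begin{align*}
A_M^\RR&=\Big\{\om\in\RR \;\Big|\; \big|\om-\tfrac pm\big|\ge\tfrac1{Mm^{2+\tau}}
 \text{ for all integers $p$ and $m\ge1$}\Big\},\\
A_M^\CC&=\big\{\om\in\CC \;\big|\; |\IM\om|\ge|\om_*-\RE\om|
 \text{ for some }\om_*\in A_M^\RR\big\},\\
K_M&=\{\ee^{2\pi\I\om}\mid\om\in A_M^\CC\}\cup\{0,\infty\}\subset\PP.
\end{align*}
We write $S_R=\{\theta\in\CC/\ZZ\mid|\IM\theta|<R\}$ and denote by
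$\BB_{R,\rho}$ the Banach space of bounded holomorphic functions of
$(\theta,\eps)\in S_R\times\{|\eps|<\rho\}$.

Let $K\subset\CC$ be a perfect set and $B$ a complex Banach space. A continuous
function $\ph\colon K\to B$ is \emph{$\gC^1$-holomorphic} if there is a
continuous $\partial_q\ph\colon K\to B$ such that
\[
\Omega(q,z)=\frac{\ph(z)-\ph(q)}{z-q}-\partial_q\ph(q),
\]
extended by~$0$ on the diagonal, is continuous on $K\times K$. Those for which
the norm
\begin{equation}\label{eqnorm}
\sup|\ph|+\max\big\{\sup|\partial_q\ph|,\ \sup|\ph(z)-\ph(q)|\big\}+\sup|\Omega|
\end{equation}
is finite form a Banach space $\Chol(K,B)$. For a perfect subset of the Riemann
sphere~$\PP$, the space is defined by imposing these conditions in each of the
two coordinates $q$ and~$1/q$.

\begin{theorem}\label{thmmain}
Let $\tau>0$ and $0<R<R_0$. Let $f$ be real analytic, with zero mean value, and
holomorphic in a neighbourhood of~$\overline S_{R_0}$. There is a constant
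$c=c(\tau,R,R_0,f)>0$ with the following property. For every
$M>2\zeta(1+\tau)$, there exists
\[
\tilde u_M\in\Chol(K_M,\BB_{R,\rho}),\qquad \rho=cM^{-2},
\]
such that, whenever $\om\in A_M^\RR$ and $-\rho<\eps<\rho$, the function
$\tilde u_M(\ee^{2\pi\I\om})(\,\cdot\,,\eps)$ has zero mean value on~$\TT$ and
parametrizes an invariant graph of frequency~$\om$ for~$T_\eps$.
\end{theorem}

Theorem~1 of \cite{CMS} is this statement with $\rho=cM^{-8}$, and follows from
it by restriction to the smaller disc in~$\eps$.

\subsection{Comments}

The monogenic extension and its quasianalyticity are deduced in \cite{CMS} from
this theorem and from \cite{MS2}; those deductions are unchanged, and we do not
repeat them.

Let $\cR_n$ be the set of roots of unity of order at most~$n$. The arithmetic of
the frequencies enters our proof only through their distance to~$\cR_n$, so that
the following complement comes at little cost.

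\begin{theorem}\label{thmbruno}
Let $f$, $R$ and $R_0$ be as above. Let $(\eta_n)_{n\ge1}$ be a non-increasing
sequence in $(0,1]$ and $K\subset\CC$ a perfect set such that
\begin{equation}\label{eqbruno}
\sum_{n\ge1}\frac1{n^2}\log\frac1{\eta_n}<\infty,\qquad
\dist(K,\cR_n)\ge2\eta_n\quad\text{for all $n\ge1$}.
\end{equation}
Then there exist $\rho>0$ and a function $\tilde u$ which belongs to
$\Chol(K,\BB_{R,\rho})$ together with all its successive derivatives, such that
$\tilde u(q)(\,\cdot\,,\eps)$ has zero mean value and parametrizes an invariant
graph of frequency~$\om$ for~$T_\eps$ whenever $\om\in\RR$,
$q=\ee^{2\pi\I\om}\in K$ and $-\rho<\eps<\rho$.
\end{theorem}

For a single point of the unit circle, the existence of a sequence satisfying
\eqref{eqbruno} is Bruno's condition, under which the invariant graph is known
to exist \cite{BG}. An extension of the monogenicity result in this direction
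was proposed in \cite[\S1.4]{CMS}. In the Diophantine case, the existence of all
the derivatives is due to Helfter \cite{Hel}.


\section{Formal series and small divisors}\label{secformal}

\subsection{The formal solution}

Let $e_k(\theta)=\ee^{2\pi\I k\theta}$ and $f=\sum_{k\ne0}\hat f_ke_k$. We work
in the algebra $\gT$ of formal series
\[
\ph=\sum_{n\ge0}t^n\ph_n,\qquad
\text{$\ph_n$ a trigonometric polynomial of degree at most $n$},
\]
and write $\ph=O(t^m)$ if $\ph_n=0$ for $n<m$. Every series $1+O(t)$ is
invertible in~$\gT$. The derivative $\ph'$ and the mean value $\mean\ph$ with
respect to~$\theta$ are taken term by term.

For $q\in\CC^*$, the translations by $\pm\om$ are represented by the
substitutions $e_k\mapsto q^{\pm k}e_k$, which we denote $\ph\mapsto\ph^\pm$.
They are mutually inverse automorphisms of~$\gT$, which commute with the
derivative and preserve the mean value. We set
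\[
\De\ph=\ph^+-2\ph+\ph^-,\qquad\text{so that}\qquad
\De e_k=D_ke_k,\quad D_k=D_{-k}=\frac{(q^k-1)^2}{q^k}.
\]
We replace $f$ with $f_t=\sum\hat f_kt^{|k|}e_k$. For $v\in\gT$ with $v=O(t)$,
the expansions of $\eps f_t\circ(\id+v)$ and $\eps f_t'\circ(\id+v)$ are the
elements of~$\gT$
\[
G(v)=\eps\sum_{k\ne0}\hat f_k\,t^{|k|}e_k\,\ee^{2\pi\I kv},\qquad
G_1(v)=\eps\sum_{k\ne0}2\pi\I k\,\hat f_k\,t^{|k|}e_k\,\ee^{2\pi\I kv}.
\]
The chain rule and the expansion of the exponential give
\begin{align}
G(v)'&=(1+v')\,G_1(v),\label{eqchain}\\
G(v+h)&=G(v)+G_1(v)\,h+O(t^{2m})\qquad\text{if $h=O(t^m)$, $m\ge1$}.
\label{eqtaylor}
\end{align}

Because of the factors $t^{|k|}$, the coefficient of $t^n$ in $G(v)$ is a
polynomial in $\eps$, $e_{\pm1}$ and $v_1,\dots,v_{n-1}$. We can thus define
$u=\sum_{n\ge1}t^nu_n$ recursively by
\begin{equation}\label{eqdefun}
u_n=\sum_{0<|k|\le n}\frac{q^k}{(q^k-1)^2}\,g_{n,k}\,e_k,
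\qquad\text{where}\quad G(u)=\sum_{n,k}g_{n,k}\,t^ne_k.
\end{equation}

\begin{lemma}\label{lemformal}
\begin{enumerate}
\item[i)] Each $u_n$ has zero mean value and is a finite linear combination of
monomials $\eps^je_k$, whose coefficients are rational functions of~$q$, holomorphic
in $\PP-\cR_n$ and invariant under $q\mapsto1/q$. It is real if $|q|=1$ and
$\theta,\eps$ are real.
\item[ii)] If $q\in\CC^*$ is not a root of unity, then $\De u=G(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, the coefficients in i) are polynomials in $1/D_1,\dots,1/D_n$,
which have the stated properties. Reality follows by the same induction, since
$f$ is real and $D_k=D_{-k}$ is real for $|q|=1$.

By construction, $\De u=G(u)-\beta$ with $\beta=\mean{G(u)}$. We multiply this
equation by $1+u'$ and take mean values. Each term of $(1+u')G(u)$ is a multiple
of the derivative of $e_k\ee^{2\pi\I ku}$, and so has zero mean. Moreover
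$\mean{\De u}=0$ and, if $u=\sum\hat u_k(t)e_k$,
\[
\mean{u'\De u}=\sum_k2\pi\I k\,D_k\,\hat u_k\hat u_{-k}=0,
\]
because the terms $k$ and $-k$ cancel. What remains is $\beta=0$.
\end{proof}

\subsection{Small divisor estimates}

Until the end of Section~\ref{secind}, we set
\[
K=K_M\cap\CC,\qquad \eta_n=\frac1{2Mn^{2+\tau}},\qquad
U_n=\{q\in\CC\mid\dist(q,K)<\eta_n\}.
\]
The sets $U_n$ are open and decrease with~$n$.

\begin{lemma}\label{lemdist}
For every $n\ge1$, $\dist(K,\cR_n)\ge2\eta_n$.
\end{lemma}

\begin{proof}
Let $q\in K$ and $\xi=\ee^{2\pi\I p/m}$ with $1\le m\le n$. Since
$2\eta_n<\frac12$, we may suppose $|q-\xi|\le\frac12$. Then
$q=\ee^{2\pi\I\om}$ with $\om\in A_M^\CC$. Changing $p$ by a multiple of~$m$, we
arrange that $2\pi\I(\om-\frac pm)$ is the principal logarithm of $q/\xi$, whose
modulus is at most $2|q-\xi|$. With $\om_*$ as in the definition of $A_M^\CC$,
\[
2\eta_n\le\big|\om_*-\tfrac pm\big|\le\big|\RE\om-\tfrac pm\big|+|\IM\om|
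\le2\big|\om-\tfrac pm\big|\le|q-\xi|.\qedhere
\]
\end{proof}

The points of $U_n$ are thus at distance at least $\eta_n$ from~$\cR_n$. From
the identities
\[
\frac1{q^k-1}=\frac1k\sum_{\xi^k=1}\frac\xi{q-\xi},\qquad
\frac1{q^{-k}-1}=-1-\frac1{q^k-1}\qquad(k\ge1),
\]
we get
\begin{equation}\label{eqdivisor}
\frac1{|q^k-1|}\le\frac2{\eta_n}\qquad
\text{for $q\in U_n-\{0\}$ and $0<|k|\le n$}.
\end{equation}


\section{$\gC^1$-holomorphy of the sum of the series}\label{secsum}

We fix the constants
\[
\de=\min\Big\{\frac16,\frac{R_0-R}2\Big\},\qquad
F=1+\sum_{k\ne0}|\hat f_k|\,\ee^{2\pi R_0|k|};
\]
$F$ is finite because $f$ is holomorphic near $\overline S_{R_0}$. Let
\[
r_n=R+\frac\de{\sqrt n},\qquad a_n=\frac{49F\rho}{\eta_n^2}.
\]
Since $2\pi n(r_n-r_{2n})\ge\de\sqrt n$, we have
\begin{equation}\label{eqsummable}
\sum_{n\ge1}\Big(\frac n{\eta_n}\Big)^p\,\ee^{-2\pi n(r_n-r_{2n})}<\infty
\qquad\text{for every $p\ge0$}.
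\end{equation}
We take $\rho=cM^{-2}$ with
$c=\de\big(392\pi F\sum_{n\ge1}n^{5+2\tau}\ee^{-\de\sqrt n}\big)^{-1}$, which
ensures that
\begin{equation}\label{eqsmall}
\sum_{n\ge1}2\pi n\,a_n\,\ee^{-2\pi n(r_n-r_{2n})}\le\de.
\end{equation}

For a trigonometric polynomial $P$, let $|P|_1$ be the sum of the moduli of its
Fourier coefficients. Theorem~\ref{thmmain} rests on the following estimate,
which is proved in Section~\ref{secind}.

\begin{proposition}\label{propmain}
For all $n\ge1$, $q\in U_n$ and $|\eps|<\rho$,
\[
|u_n|_1\le a_n\,\ee^{-2\pi nr_n}.
\]
\end{proposition}

To pass from this bound to the norm \eqref{eqnorm}, we use

\begin{lemma}\label{lemschwarz}
Let $0<\eta\le1$ and let $\ph$ be a $B$-valued holomorphic function, bounded
by~$\alpha$, on the open $\eta$-neighbourhood $U$ of~$K$. Then $\ph$ belongs to
$\Chol(K,B)$, with norm at most $7\alpha/\eta$.
\end{lemma}

\begin{proof}
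The quotient $(\ph(z)-\ph(q))/(z-q)$, extended by $\partial_q\ph(q)$ on the
diagonal, is continuous on $U\times U$. For $q\in K$ it is bounded by
$2\alpha/\eta$: this is obvious if $|z-q|\ge\eta$, and it is the Schwarz lemma
if $|z-q|<\eta$. The three terms of \eqref{eqnorm} are therefore at most
$\alpha$, $2\alpha/\eta$ and $4\alpha/\eta$.
\end{proof}

\begin{proof}[Proposition~\ref{propmain} implies Theorem~\ref{thmmain}]
By Lemma~\ref{lemformal}, $u_n$ is a holomorphic function
$U_n\to\BB_{R,\rho}$. Having degree at most~$n$ in~$\theta$, it is bounded by
\[
\alpha_n=a_n\,\ee^{-2\pi n(r_n-R)}\le a_n\,\ee^{-2\pi n(r_n-r_{2n})}.
\]
By \eqref{eqsummable}, $\sum\alpha_n/\eta_n<\infty$. Lemma~\ref{lemschwarz}
shows that
\[
\tilde u_M=\sum_{n\ge1}u_n
\]
converges absolutely in $\Chol(K,\BB_{R,\rho})$. We set
$\tilde u_M(\infty)=\tilde u_M(0)$. Since $A_M^\CC=-A_M^\CC$, the set $K_M$ is
invariant under $q\mapsto1/q$, and so is $\tilde u_M$ by Lemma~\ref{lemformal}.
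In the coordinate $1/q$ we thus find the same function on the same set, whence
$\tilde u_M\in\Chol(K_M,\BB_{R,\rho})$.

Now let $\om\in A_M^\RR$, $q=\ee^{2\pi\I\om}$ and $-\rho<\eps<\rho$. By
\eqref{eqsmall}, $\sum2\pi n\alpha_n\le\de$. Hence
$u(t,\theta)=\sum t^nu_n(\theta)$ and its $\theta$-derivative converge
uniformly, and are bounded by~$\de$, for $|t|\le1$ and $\theta\in\TT$. The
series $f_t(x)$ converges uniformly for $|t|\le1$ and $|\IM x|\le R_0$. So, for
fixed $\theta\in\TT$, the two functions
\[
u(t,\theta+\om)-2u(t,\theta)+u(t,\theta-\om)\qquad\text{and}\qquad
\eps f_t\big(\theta+u(t,\theta)\big)
\]
are continuous for $|t|\le1$ and holomorphic for $|t|<1$. Their Taylor series
$\De u$ and $G(u)$ coincide by Lemma~\ref{lemformal}. Taking $t=1$, we see that
$\tilde u_M(q)(\,\cdot\,,\eps)$ solves \eqref{eqmain}. This function is real and
has zero mean value. Its derivative is bounded by $\de<1$, so it parametrizes an
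invariant graph of frequency~$\om$.
\end{proof}


\section{Estimate of the coefficients}\label{secind}

\subsection{The inductive step}

We fix $n\ge1$, $|\eps|<\rho$ and a point $q\in U_n$ which is neither $0$ nor a
root of unity. We equip $\gT$ with the seminorm
\[
\norm\ph=\sum_{m=0}^n|\ph_m|_1\,\ee^{2\pi mr_n}.
\]
It satisfies $\norm{\ph\psi}\le\norm\ph\,\norm\psi$ and
$\norm{\mean\ph}\le\norm\ph$, it vanishes on the series which are $O(t^{n+1})$,
and it involves only the harmonics $|k|\le n$. We write $\Lambda=2/\eta_n\ge1$.

\begin{lemma}\label{lemcohom}
If $\norm{b-1}\le\frac12$ and $\mean{b\ph}=0$, then
$\norm\ph\le2\Lambda\norm{\ph^\pm-\ph}$, for either choice of the sign.
\end{lemma}

\begin{proof}
By \eqref{eqdivisor}, $\norm{\ph-\mean\ph}\le\Lambda\norm{\ph^\pm-\ph}$, while
$\mean\ph=\mean{(1-b)\ph}$ has seminorm at most $\frac12\norm\ph$.
\end{proof}

\begin{lemma}\label{lemstep}
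Let $N=\lfloor n/2\rfloor$ and $v=\sum_{1\le m\le N}t^mu_m$. If
$\norm{v'}\le\de$ and $\norm{(v^+)'}\le\de$, then
\begin{equation}\label{eqinduc}
|u_n|_1,\ |u_n^+|_1\le a_n\,\ee^{-2\pi nr_n}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
h=u-v,\qquad A=1+v',\qquad E=G(v)-\De v.
\]
We write $\equiv$ for equality up to $O(t^{n+1})$. Observe that $h=O(t^{N+1})$
and $2(N+1)\ge n+1$.

\medskip
\noindent 1. \emph{The error.}
Up to order~$N$, the series $G(v)$, $G(u)=\De u$ and $\De v$ have the same
terms, and $\De v$ has no others. Thus $E$ is $G(v)$ with its terms of order at
most~$N$ deleted, and in particular $E=O(t^{N+1})$. Since $\mean v=0$, we have
$\norm v\le\norm{v'}\le\de$. As $r_n+\de\le R_0$, this gives
\[
\norm E\le\norm{G(v)}\le|\eps|\sum_{k\ne0}|\hat f_k|\,\ee^{2\pi|k|(r_n+\de)}\le F\rho.
\]

\medskip
\noindent 2. \emph{The linear equation.}
By \eqref{eqtaylor} and \eqref{eqchain},
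\[
\De h=G(v+h)-\De v\equiv G_1(v)\,h+E,\qquad
\De A=(\De v)'=G_1(v)\,A-E'.
\]
Since $hE'\equiv0$, it follows that $A\De h-h\De A\equiv AE$. We introduce
\[
W=Ah^+-A^+h,\qquad w=\frac hA,\qquad b=\frac1{AA^+}.
\]
Then $W-W^-=A\De h-h\De A$, so that
\begin{equation}\label{eqfactor}
W-W^-\equiv AE,\qquad w^+-w=bW.
\end{equation}

\medskip
\noindent 3. \emph{The bound.}
By hypothesis, $\norm{A-1}$ and $\norm{A^+-1}$ are at most $\frac16$. The
geometric series gives $\norm{b-1}\le(\frac65)^2-1<\frac12$. Now
\[
\mean{bW}=\mean{w^+-w}=0,\qquad \mean{Aw}=\mean h=0,
\]
so Lemma~\ref{lemcohom} applies to $W$ with the weight~$b$, and to $w$ with the
weight~$A$. Together with \eqref{eqfactor}, it yields successively
\[
\norm W\le2\Lambda\norm{AE}\le\tfrac73\Lambda F\rho,\qquad
\norm{w^+-w}\le\tfrac32\norm W\le\tfrac72\Lambda F\rho,\qquad
\norm w\le7\Lambda^2F\rho,
\]
and hence $\norm{w^+}\le\frac{21}2\Lambda^2F\rho$. As $h=Aw$ and $h^+=A^+w^+$,
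we obtain
\[
\norm h,\ \norm{h^+}\le\tfrac76\cdot\tfrac{21}2\,\Lambda^2F\rho=a_n.
\]
This implies \eqref{eqinduc}, because $u_n$ is the coefficient of $t^n$ in~$h$.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Proposition~\ref{propmain}]
We prove by induction on~$n$ that \eqref{eqinduc} holds for every $q\in U_n$
which is neither $0$ nor a root of unity. For $1\le m\le n/2$ we have $q\in U_m$
and $r_n\le r_{2m}$. Since $u_m$ has degree at most~$m$, the induction
hypothesis and \eqref{eqsmall} give
\[
\norm{v'},\ \norm{(v^+)'}\le\sum_{1\le m\le n/2}2\pi m\,a_m\,\ee^{-2\pi m(r_m-r_{2m})}\le\de
\]
(for $n=1$, $v=0$ and the sum is empty). Lemma~\ref{lemstep} then gives
\eqref{eqinduc} at order~$n$.

Finally, these values of $q$ are dense in $U_n$ and $u_n$ is continuous there,
so the bound for $|u_n|_1$ holds in all of~$U_n$.
\end{proof}

The proof of Theorem~\ref{thmmain} is complete.


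\section{Bruno frequencies and higher derivatives}\label{secbruno}

\begin{proof}[Proof of Theorem~\ref{thmbruno}]
We define $U_n$ and $a_n$ as before, using the given $K$ and $\eta_n$. The
hypothesis \eqref{eqbruno} takes the place of Lemma~\ref{lemdist} and gives
\eqref{eqdivisor}. In the proof of Proposition~\ref{propmain}, and in the
deduction of Theorem~\ref{thmmain} in the coordinate~$q$, we used only that
$(r_n)$ is a non-increasing sequence in $[R,R+\de]$ satisfying
\eqref{eqsummable} and \eqref{eqsmall}. Moreover, \eqref{eqsmall} follows from
\eqref{eqsummable} when $\rho$ is small enough. Let us construct such a
sequence.

By \eqref{eqbruno}, the series $\sum n^{-2}\log(2n/\eta_n)$ converges. We can
therefore choose positive numbers $\ell_n$, increasing to infinity, such that
$\phi_n=\ell_n\log(2n/\eta_n)$ satisfies $\sum\frac{\phi_n}{n(n+1)}\le\de$. We set
\[
r_n=R+\sum_{j\ge n}\frac{\phi_j}{j(j+1)}.
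\]
As $(\phi_j)$ is non-decreasing, $r_n-r_{2n}\ge\phi_n/(2n)$. Hence
\[
\ee^{-2\pi n(r_n-r_{2n})}\le\Big(\frac{\eta_n}{2n}\Big)^{\pi\ell_n},
\]
which implies \eqref{eqsummable}. So $\tilde u=\sum u_n$ belongs to
$\Chol(K,\BB_{R,\rho})$ and parametrizes the invariant graphs.

For $p\ge1$, the Cauchy inequalities bound $\partial_q^pu_n$ by
$p!\,(2/\eta_n)^p\alpha_n$ on the $\frac{\eta_n}2$-neighbourhood of~$K$. By
Lemma~\ref{lemschwarz} and \eqref{eqsummable}, each series
$\sum_n\partial_q^pu_n$ converges in $\Chol(K,\BB_{R,\rho})$. Convergence in
this space implies uniform convergence of the derivatives, so the sums of these
series are the successive derivatives of~$\tilde u$.
\end{proof}

The last paragraph applies equally to the choices made in Section~\ref{secsum}.
Thus $\tilde u_M$ has derivatives of all orders in $\Chol(K_M,\BB_{R,\rho})$,
with the same radius $\rho=cM^{-2}$.


\end{document}
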